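\documentclass[fleqn,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ga}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\br}{\bar\rho}
\newcommand{\pt}{\partial_t}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ef}{\eqref}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf Optimal uniform estimates and the low Mach and low Froude number limit\\ for the 1-D compressible Navier-Stokes equations with a vacuum free boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a one-dimensional viscous polytropic gas under gravity, bounded by vacuum, with Mach and Froude numbers equal to $\e\in(0,1]$. For every $\ga>1$ we prove pointwise estimates for all time derivatives of the flow map, uniformly in $\e$. The resulting $L^p$ estimates have the optimal powers of both $\e$ and $t$. The initial density need not be close to the steady one; in that case the estimates hold after a time $O(\log(2/\e))$. We identify a self-similar layer at the vacuum, and show that the free boundary approaches its limit like an explicit multiple of $(\e^2/t)^{(\ga-1)/\ga}$. For ``ill-prepared'' data we determine the damped acoustic waves that remain as $\e\to0$. Classical solutions exist for all $\ga>1$, and $H^3$ regularity is propagated in general exactly when $\ga<3$. These results improve a theorem of Y.~Ou.
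\end{abstract}

\section{Introduction}

A column of isentropic viscous gas, lying on a rigid bottom and below a vacuum, is described by
\be\label{euler}\left\{\begin{aligned}
&\rho_t+(\rho u)_y=0, && 0<y<\Gamma(t),\\
&(\rho u)_t+(\rho u^2)_y+\e^{-2}(\rho^\ga)_y=u_{yy}-\e^{-2}\rho, && 0<y<\Gamma(t),\\
&u(0,t)=0,\quad (\e^{-2}\rho^\ga-u_y)(\Gamma(t),t)=0,\quad \dot\Gamma(t)=u(\Gamma(t),t),\\
&(\rho,u)|_{t=0}=(\rho_0,u_0), && 0<y<l_0=\Gamma(0).
\end{aligned}\right.\ee
Here $\rho$ is the density, $u$ the velocity, $\Gamma$ the free boundary, and $\ga>1$. The parameter $\e\in(0,1]$ is the common value of the Mach and Froude numbers. As in \cite{Ou}, the viscosity and the gravitational constant are set to one, and the total mass is normalized so that the steady density is
\be\label{steady}
\br(x)=[a(1-x)]^{\frac1{\ga-1}},\quad 0\le x\le1,\qquad a:=\frac{\ga-1}{\ga}\in(0,1).
\ee
The typical initial density is continuous, positive on $[0,l_0)$, and satisfies the physical vacuum condition
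\be\label{phys}
\rho_0^{\ga-1}(y)/(l_0-y)\to s_0\in(0,\infty)\quad\text{as } y\to l_0 .
\ee

The mathematical theory of low Mach number flows goes back to Klainerman and Majda \cite{KM}. When the Froude number vanishes at the same rate, the limit is the anelastic system. This was justified for weak solutions in fixed domains by Masmoudi \cite{Ma} and Feireisl et al.\ \cite{FMNS}, and recently for local strong solutions by Ou and Wang \cite{OW}. Masmoudi, Rousset and Sun \cite{MRS} treated the incompressible limit with a free surface and a density bounded away from zero.

For fixed $\e$, Okada \cite{Ok} constructed weak solutions of \ef{euler} and proved their convergence to the steady state. Algebraic rates for small data were obtained by Zhang and Fang \cite{ZF} and Ou and Zeng \cite{OZ} for degenerate viscosities, and by Luo, Xin and Zeng \cite{LXZ} for gaseous stars. Zeng \cite{Ze} proved global smoothness up to a vacuum boundary for large data.

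The closest work is that of Ou \cite[Theorems 2.2 and 2.6]{Ou}, which to our knowledge contains the best results on \ef{euler} so far. He assumes compatible $H^2$ data that are ``ill-prepared'', so that $\rho_0-\br=O(\e)$ in the energy norm. He proves estimates uniform in $\e$ and $t$, and decay rates with an arbitrarily small loss in the exponent. His bounds for derivatives of the velocity at a given time contain negative powers of $\e$. He also obtains classical solutions in $H^3$ for $\ga<3/2$, and convergence to $(\br,0)$ as $\e\to0$, which is weak for the velocity.

We improve these results in four ways.
\begin{enumerate}
\item The hypothesis $\rho_0-\br=O(\e)$ is removed from the uniform decay estimates, at the price of a waiting time $O(\log(2/\e))$. In particular the data may be independent of $\e$.
\item We find the optimal powers of $\e$ and $t$ for all time derivatives of the flow map and of its gradient, in every $L^p$. For instance, the bound $\e^{-2}t^{-(1+a)/2+\alpha}$ of \cite{Ou} for the supremum of the velocity gradient becomes $t^{-1}$. Moreover $\Gamma(t)-1=(A+o(1))(\e^2/t)^a$, where $A$ is explicit and has the sign of $a-s_0$.
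\item The range $\ga<3/2$ becomes $\ga>1$ for classical solutions and $\ga<3$ for $H^3$ solutions. The bound $3$ is sharp.
\item For ill-prepared data we describe the singular limit in the strong topology. The description is explicit for all $\ga\ge7/5$ except $\ga=3$.
\end{enumerate}

The main difficulty is that two motions with different time scales coexist. Sound waves have frequency $1/\e$ and decay exponentially. A layer of thickness $(\e^2/t)^a$ at the vacuum varies on the time scale $t$ and decays algebraically. We treat both with one time weight, which starts at size $\e$, grows exponentially, and ends growing linearly. A pointwise iteration then removes the degenerate spatial weights. For general data the energy is of order $\e^{-2}$, and we first need a Lyapunov functional that uses no density bound outside the layer.

Several tools are borrowed. The formula for the Jacobian is that of \cite[Lemma 4.2]{Ou}, of a type introduced by Kazhikhov and Shelukhin \cite{KS}. Lyapunov functionals built with a displacement multiplier appear in \cite{SZ,ZD,LXZ}. Trading time derivatives for weights is a familiar idea for the physical vacuum \cite{CS}. The filtering of oscillations is due to Schochet \cite{Sc} and Grenier \cite{Gr}, and the Bessel modes of the inviscid problem are classical; see \cite{HLMY}.

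Section 2 contains the Lagrangian formulation and the main results, and Section 3 some preliminaries. The uniform estimates are proved in Section 4, the boundary layer and the singular limit are studied in Section 5, and existence and regularity are proved in Section 6.

\medskip\noindent{\bf Notations:}

1) $I=(0,1)$, $\int=\int_I dx$, $\|\cdot\|=\|\cdot\|_{L^2(I)}$, and $V=\{w\in H^1(I):w(0)=0\}$. The space $L^2_{\br}$ has the norm $\|w\|_{\br}=\|\sqrt{\br}\,w\|$. Pointwise statements hold for almost every $x$.

2) Except in Lemma \ref{linear} and Section 6, the positive constants $C,c$ depend only on $\ga$, on the constant $K$ in \ef{data}, and on the indices and the number $\delta$ in the statement. They do not depend on $\e$ or $t$.

\section{Lagrangian reformulation and main results}

Following \cite{OZ,Ou}, define $\eta_0$ by $\int_0^{\eta_0(x)}\rho_0\,dy=\int_0^x\br\,dy$, and let $\eta(x,t)$ be the particle path issued from $\eta_0(x)$. Set
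\[
v=\eta_t,\quad J=\eta_x,\quad P=\br^\ga=\int_x^1\br\,dy,\quad \la=\frac{\ga P}{\e^2},\quad q(J)=\frac{1-J^{-\ga}}{\ga}.
\]
Then $\rho(\eta,t)=\br/J$, $\Gamma(t)=\eta(1,t)$, and \ef{euler} becomes
\be\label{sys}
\br v_t=\sigma_x,\quad \sigma:=\frac{v_x}{J}+\la q(J),\qquad v(0,t)=\sigma(1,t)=0,\qquad (\eta,v)|_{t=0}=(\eta_0,v_0).
\ee
A {\it strong solution} on $[0,T]$ is one with $v\in L^\infty(0,T;V)$, $v_t\in L^2(0,T;L^2_{\br})$, $J>0$ and $J^{\pm1}\in L^\infty(I\times(0,T))$. Its energy is
\[
E(t)=\frac12\int\br v^2+\frac1{\e^2}\int P\,\Pi(J),\qquad \Pi(J)=J-1+\frac{J^{1-\ga}-1}{\ga-1},\qquad E_0=E(0).
\]
The data may depend on $\e$. We assume only that, for some $K\ge1$,
\be\label{data}
\eta_0,v_0\in V,\qquad K^{-1}\le\eta_{0x}\le K,\qquad \e^2\|v_0\|_{\br}^2\le K .
\ee
Thus $E_0\le C\e^{-2}$. Any fixed density as in \ef{phys}, with the normalized mass and with $u_0\in H^1$, $u_0(0)=0$, is admissible; in that case $\eta_{0x}\in C(\bar I)$ and $\eta_{0x}(1)=(a/s_0)^{1/\ga}$. We call the data {\it ill-prepared} if in addition $E_0\le K$. The data of \cite[Theorem 2.2]{Ou} are of this kind.

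\begin{thm}\label{exist} (Global existence and regularity) Let $\ga>1$ and $\e\in(0,1]$, and assume \ef{data}.

(i) Problem \ef{sys} has a unique global strong solution. It satisfies $v\in C^\infty((0,\infty);V)$ and $\eta_x\in C^\infty((0,\infty);L^\infty)$.

(ii) Let $\mathcal B=H^1(I)$ or $C^1(\bar I)$, or let $\ga<3$ and $\mathcal B=H^2(I)$. If $\eta_{0x}\in\mathcal B$, then $\eta_x\in L^\infty(0,T;\mathcal B)\cap C^\infty((0,\infty);\mathcal B)$ for all $T$. In particular, if $\eta_0\in C^2(\bar I)$, the solution is classical on $\bar I\times(0,\infty)$.

(iii) If $\ga\ge3$, $\eta_0\in H^3$ and $\eta_{0x}(1)\ne1$, then $\eta\notin L^\infty(0,T;H^3)$ for large $T$.
\end{thm}

The next theorem is the main result. We write
\[
h=h(t):=(\e^2/t)^{a}
\]
for the thickness of the layer $\{\la t\le1\}$, up to a constant factor.

\begin{thm}\label{main} (Uniform estimates for general data) Let $\ga>1$ and $\e\in(0,1]$, and assume \ef{data}.

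(i) For all $t\ge0$,
\be\label{Edecay}
E(t)\le C\big(E_0e^{-ct}+\e^{2a}(1+t)^{-1-a}\big).
\ee

(ii) There is $C_*=C_*(\ga,K)$ such that the following holds with $T_0:=C_*\log^+(E_0/K)$. For every integer $k\ge0$, every $\delta>0$ and all $t\ge T_0+\delta$,
\be\label{point}
|\pt^k(\eta_x-1)|\le C\big(\la^ke^{-\la t/4}+\sqrt{E_0}\,\e^{1-k}e^{-ct}+\e^2t^{-k-2}h\big)\quad\text{in } I.
\ee
Consequently, for $1\le p\le\infty$,
\begin{align}
\|\pt^k(\eta_x-1)\|_{L^p}&\le C\big(\sqrt{E_0}\,\e^{1-k}e^{-ct}+t^{-k}h^{1/p}\big),\label{Lp1}\\
\|\pt^k(\eta-x)\|_{L^p}&\le C\big(\sqrt{E_0}\,\e^{1-k}e^{-ct}+t^{-k}h^{1+1/p}\big).\label{Lp0}
\end{align}
Note that $T_0=0$ for ill-prepared data, and that $T_0\le C\log(2/\e)$ in all cases.

(iii) If the data are ill-prepared and $\eta_0\in H^2$, then for $t\ge\delta$,
\be\label{vxx}
\|v_{xx}\|\le C\big(t^{-1}\|\eta_{0xx}\|+\e^{-1}e^{-ct}+t^{-1}h^{-1/2}\big).
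\ee
\end{thm}

\begin{rmk}\rm For the data of \cite{Ou}, which satisfy $\e\|\eta_{0xx}\|\le C$, and for $t\ge1$, the bounds compare as follows. Here $\alpha>0$ is arbitrary.
\[
\begin{array}{l|l|l}
 &\text{\cite[Theorem 2.2]{Ou}}&\text{Theorem \ref{main} above}\\ \hline
\|\eta-x\|_{L^\infty}& t^{-\min(a,\,a/2+1/4)+\alpha}&\e e^{-ct}+\e^{2a}t^{-a}\\
\|\eta_x-1\|& t^{-a/2+\alpha}&\e^at^{-a/2}\\
\|v_x\|_{L^\infty}&\e^{-2}t^{-(1+a)/2+\alpha}&t^{-1}\\
\|v_{xx}\|&\e^{-2}t^{-\min(a,1-a)/2+\alpha}&\e^{-1}t^{-1+a/2}\\
\|v_{tx}\|_{L^\infty}&\e^{-4}t^{-(1+a)/2+\alpha}\ \ (\ga<3/2)&\e^{-1}e^{-ct}+t^{-2}\\
\|v_{tt}\|_{\br}&\e^{-4}t^{-(1+a)/2+\alpha}\ \ (\ga<3/2)&\e^{-2}e^{-ct}+\e^{2a}t^{-3-a}
\end{array}
\]
Under its stronger hypotheses, \cite{Ou} also gives derivative bounds down to $t=0$ and weighted bounds for $\eta_{xx}$ and $\eta_{xxx}$. We do not revisit those.
\end{rmk}

\begin{thm}\label{layer} (The vacuum layer) Consider data satisfying \ef{data}, with $\e$ ranging over a subset of $(0,1]$. Suppose that, for some constant $J_*>0$,
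\be\label{trace}
\sup_\e\|\eta_{0x}-J_*\|_{L^\infty(\{\la\le r\})}\to0\quad\text{as } r\to0 .
\ee
Let $\Phi(y)=[1+(J_*^\ga-1)e^{-y}]^{1/\ga}-1$. Then, for $k\ge0$ and $1\le p\le\infty$,
\be\label{prof}
\big\|\pt^k\big(\eta_x-1-\Phi(\la t)\big)\big\|_{L^p}=o(t^{-k}h^{1/p})\quad\text{as }\ t/\log(2/\e)\to\infty .
\ee
In particular, with $A=\ga^{-a}\int_0^\infty\Phi(y)y^{a-1}dy$,
\be\label{bdry}
\Gamma(t)-1=(A+o(1))\,h,\qquad \dot\Gamma(t)=(-aA+o(1))\,h/t .
\ee
\end{thm}

Condition \ef{trace} holds with $J_*=\eta_{0x}(1)$ whenever $\eta_{0x}$ is continuous and independent of $\e$. It also holds for the ill-prepared family $\eta_{0x}=1+(J_*-1)e^{-\la}$, $v_0=0$.

\medskip\noindent{\bf Notations.} Let $\nu=1/(\ga-1)$, and let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $\mathcal J_\nu$. Put
\[
\om_n=\frac{\sqrt{\ga-1}}2\,j_n,\qquad \phi_n=\text{const}\cdot(1-x)^{-\nu/2}\mathcal J_\nu(j_n\sqrt{1-x}),\qquad d_n=\frac12\|\phi_n'\|^2,
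\]
where $\|\phi_n\|_{\br}=1$. For a complex sequence $b\in\ell^2$ define
\[
U_b(s)=\sum_n{\rm Re}(b_ne^{i\om_ns})\phi_n,\qquad \Xi_b(s)=\sum_n{\rm Im}(b_ne^{i\om_ns})\frac{\phi_n'}{\om_n},
\]
\[
Q_n(b)=\frac{\ga(\ga+1)}2\,\mathcal M\Big[e^{-i\om_ns}\int P\,\Xi_b(s)^2\phi_n'\Big],\qquad \mathcal M[f]=\lim_{S\to\infty}\frac1S\int_0^Sf\,ds .
\]
By Lemma \ref{modes}, the two series converge uniformly in $s$, in $L^2_{\br}$ and $L^2(Pdx)$ respectively. Hence the mean exists and $Q_n$ is continuous on $\ell^2$.

\begin{thm}\label{limit} (Singular limit for ill-prepared data) Let $\ga>1$, and let $(\eta^\e,v^\e)$ be solutions with ill-prepared data. Then, for $\delta>0$,
\be\label{rate}
\sup_{t\ge\delta}\|\eta^\e-x\|_{L^\infty}\le C\e^{\min(1,2a)},\qquad \sup_{t\ge\delta}\|v^\e\|_{W^{1,\infty}}\le C .
\ee
Let $\xi^\e=(\eta^\e-x)/\e$. Suppose that $\int\br\,(v^\e+i\om_n\xi^\e)\phi_n\big|_{t=0}\to b_n^0$ for each $n$ as $\e\to0$, which is always true along a subsequence. Then
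\be\label{conv}
\sup_{t\ge\delta}\Big(\big\|v^\e(t)-U_{b(t)}(t/\e)\big\|_{\br}+\big\|\sqrt P\,\big(\xi^\e_x(t)-\Xi_{b(t)}(t/\e)\big)\big\|\Big)\to0 .
\ee
Here $b$ is the unique solution, with locally absolutely continuous components, of
\be\label{avg}
b_n'+d_nb_n=Q_n(b),\quad b_n(0)=b_n^0,\qquad \sup_t\|b\|_{\ell^2}^2+\int_0^\infty\sum_nd_n|b_n|^2dt<\infty .
\ee
In particular, $v^\e\to0$ strongly in $L^2(0,T;L^2_{\br})$ if and only if $b^0=0$. For all $\ga\ge7/5$ with $\ga\ne3$, and for all but countably many $\ga<7/5$, one has $Q_n\equiv0$ and $b_n(t)=e^{-d_nt}b_n^0$.
\end{thm}

\begin{rmk}\rm (Optimality) If $J_*\ne1$, no derivative of $\Phi$ vanishes identically. So \ef{prof} and its integral in $x$ show that the algebraic terms in \ef{Edecay}, \ef{Lp1} and \ef{Lp0} are attained, for all $\ga$, $k$ and $p$.

For the acoustic terms take $\eta_0=x$ and $v_0=\phi_1$. Then $|b_1|\ge1/2$ on some interval $[0,2\delta]$, and on $[\delta,2\delta]$ we have $\om_1\int\br\xi^\e\phi_1={\rm Im}(b_1e^{i\om_1t/\e})+o(1)$. Taking $k$-th differences with step $\pi\e/\om_1$ gives $\sup_{[\delta,2\delta]}\|\pt^k(\eta^\e-x)\|_{L^1}\ge c\e^{1-k}$ for small $\e$. Thus the power $\e^{1-k}$ cannot be improved either.
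\end{rmk}

\begin{rmk}\rm For general data, \ef{Edecay} gives $\int P\,\Pi(\eta_x)\le C(e^{-ct}+\e^2)$. So the steady state is reached as $\e\to0$ along any times $t_\e\to\infty$. We do not decide whether it is reached at a fixed $t>0$ when $E_0\sim\e^{-2}$. That question involves the long-time dynamics of the inviscid problem; see \cite{HLMY} on the problem of its periodic solutions.
\end{rmk}

\section{Preliminaries}

Since $P\le1$, we have $\|w\|_{\br}\le\|w\|_{L^\infty}\le\|w_x\|$ for $w\in V$. The Cauchy-Schwarz inequality gives
\be\label{CS}
\Big|\int_x^1\br w\,dy\Big|\le\sqrt{P(x)}\,\|w\|_{\br}.
\ee
In the variable $m=P(x)$ we have $|dx|=m^{a-1}dm$ and $\br\,|dx|=dm$. As $\la$ is decreasing in $x$, it follows that for $k\ge0$ and $\beta>0$,
\be\label{int}
\int_0^x\la^ke^{-\beta\la t}dy\le C(k,\beta)\,t^{-k}h\,e^{-\beta\la(x)t/2}.
\ee

\begin{lem}\label{linear} Let $\mu>0$ with $\mu^{\pm1}\in L^\infty(I\times(0,T))$, and let $f\in L^2(0,T;L^2)$ and $u_0\in L^2_{\br}$. The problem
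\be\label{lin}
\frac d{dt}\int\br u\phi+\int(\mu u_x+f)\phi_x=0\quad(\phi\in V),\qquad u(0)=u_0,
\ee
has a unique solution in $C([0,T];L^2_{\br})\cap L^2(0,T;V)$, whose norm is at most $C(\|u_0\|_{\br}+\|f\|_{L^2L^2})$. If also $u_0\in V$, $\mu_t\in L^1L^\infty$ and $f_t\in L^1L^2$, then $\mu u_x+f=-\int_x^1\br u_t\,dy$ and
\be\label{lin2}
\|u_x\|_{L^\infty L^2}+\|u_t\|_{L^2L^2_{\br}}\le C\big(\|u_{0x}\|+\|f\|_{L^\infty L^2}+\|f_t\|_{L^1L^2}\big).
\ee
The constants depend only on the stated norms of $\mu^{\pm1}$ and $\mu_t$.
\end{lem}
\pf The first part is Lions' theorem \cite[Ch.~3]{LM}. Testing the Galerkin approximations with $u_t$ gives
\[
\|u_t\|_{\br}^2+\frac d{dt}\int\Big(\frac\mu2u_x^2+fu_x\Big)=\int\Big(\frac{\mu_t}2u_x^2+f_tu_x\Big),
\]
and Gronwall's inequality yields \ef{lin2}. The formula for $\mu u_x+f$ then follows from \ef{lin}. \fin

\begin{lem}\label{modes} The $\phi_n$ are smooth on $\bar I$ and form an orthonormal basis of $L^2_{\br}$. The functions $\phi_n'/\om_n$ form an orthonormal basis of $L^2(\ga Pdx)$. Moreover,
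\be\label{eig}
\phi_n(0)=0,\qquad \ga P\phi_n'=\om_n^2\int_x^1\br\phi_n\,dy,\qquad \om_n^2\le2\ga d_n .
\ee
\end{lem}
\pf With $r=1-x$, the equation $-(\ga P\phi')'=\om^2\br\phi$ reads $r\phi_{rr}+(\nu+1)\phi_r+\nu\om^2\phi=0$. The entire function $\phi_n$ solves it for $\om=\om_n$, which gives the identities in \ef{eig}. The first assertion is the completeness of the Fourier-Bessel system in the variable $\sqrt r$ \cite[Ch.~XVIII]{Wa}.

Let $g\in L^2(Pdx)$ and $w=\int_0^xg\,dy$. Then $w^2\le CP^{a-1}\int Pg^2$, so $w\in L^2_{\br}$. By Fubini's theorem,
\be\label{dual}
\ga\int Pg\phi_n'=\om_n^2\int\br w\phi_n .
\ee
This proves that the $\phi_n'/\om_n$ are orthonormal and complete. Finally $\om_n^2=\ga\int P\phi_n'^2\le2\ga d_n$. \fin

\begin{lem}\label{nonres} If $0<\nu\le5/2$ and $\nu\ne1/2$, then $j_l+j_m\ne j_n$ for all $l,m,n$. The same holds for all but countably many $\nu>5/2$.
\end{lem}
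\pf Put $\theta_n=j_n/\pi-n$. We use the following facts from \cite[Ch.~XV]{Wa}. The sequence $\theta_n$ tends to $\theta_\infty=\nu/2-1/4$. By Sturm comparison, it is strictly increasing for $\nu>1/2$ and strictly decreasing for $\nu<1/2$. Each $j_n$ is analytic in $\nu>0$, with $j_n>\nu$ and $j_n/\nu\to1$ as $\nu\to\infty$.

By \cite{El}, $j_1$ is concave in $\nu\ge0$. Since $j_1>\nu$, its slope is at least $1$. As $j_1=\pi$ at $\nu=1/2$, the number
\[
2\theta_1-\theta_\infty=\tfrac2\pi(j_1-\pi)-\tfrac12(\nu-\tfrac12)
\]
has the sign of $\nu-1/2$.

Suppose that $j_l+j_m=j_n$. Then $n>m$, and $N=\theta_l+\theta_m-\theta_n$ is an integer. For $1/2<\nu\le5/2$ we get $0<2\theta_1-\theta_\infty<N<\theta_l<1$. For $\nu<1/2$ we get $-1/4<\theta_l<N<2\theta_1-\theta_\infty<0$. Both are impossible. Finally, each function $j_l+j_m-j_n$ is analytic in $\nu$ and positive for large $\nu$, so it has at most countably many zeros. \fin

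\section{Uniform estimates for general initial data}

\subsection{Uniform lower-order estimates}

Put $Z=J^\ga$ and $W=\int_x^1\br v\,dy$, so that $\sigma=-W_t$. The following identities are in \cite[Section 4.1]{Ou}.

\begin{lem}\label{basic} On its interval of existence, a strong solution satisfies
\be\label{energy}
E'=-\int\frac{v_x^2}{J},\qquad |W|\le\sqrt{2PE},
\ee
\be\label{Zeq}
Z_t+\la(Z-1)=\ga\sigma Z,
\ee
\be\label{Zform}
Z(t)=Z(0)\,e^{-\la t}e^{\ga(W(0)-W(t))}+\int_0^t\la e^{-\la(t-s)}e^{\ga(W(s)-W(t))}ds .
\ee
In particular,
\be\label{Jb}
|\log J(x,t)|\le\log K+2\sqrt{2P(x)E_0}.
\ee
\end{lem}
\pf Testing \ef{sys} with $v$ and using \ef{CS} gives \ef{energy}. Equation \ef{Zeq} is the definition of $\sigma$ multiplied by $\ga Z$. It says that $Y=Ze^{\ga W}$ solves $Y_t+\la Y=\la e^{\ga W}$, whence \ef{Zform}. The weights $e^{-\la t}$ and $\la e^{-\la(t-s)}ds$ have total mass one, and \ef{Jb} follows. \fin

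Under \ef{data}, the bound \ef{Jb} is uniform in $\e$ only on sets such as $\{P\le\e^2\}$. This is enough for the next lemma.

\begin{lem}\label{lyap} There are $C_0,c_0>0$, depending only on $\ga$ and $K$, such that $E(t)\le C_0(E_0e^{-c_0t}+1)$ for $t\ge0$.
\end{lem}
\pf Let
\[
D=\int\frac{v_x^2}J,\qquad B=\int(J-1-\log J),\qquad X=\int\br v(\eta-x).
\]
We use the elementary inequalities
\[
\tfrac12J-1\le J-1-\log J\le\Pi(J)\le(J-1)\Pi'(J),\qquad J>0 .
\]
They give $\int\br\eta=\int PJ\le2\e^2E_0+2\le C$. Since $v(x)^2\le\eta(x)D$, we obtain $\|v\|_{\br}^2\le CD$. Testing \ef{sys} with $\eta-x$ gives
\[
(X+B)'+\e^{-2}\int P(J-1)\Pi'(J)=\|v\|_{\br}^2,
\]
and therefore $(X+B)'+E\le CD$.

Next, $\|\eta-x\|_{L^\infty}\le1+\int J\le3+2B$. Hence
\[
X^2\le2E\,\|\eta-x\|_{L^\infty}\int\br|\eta-x|\le CE(1+B),
\]
so that $|X|\le\frac12(1+B)+CE$. Using \ef{Jb} on $\{P\le\e^2\}$ and the energy on $\{P>\e^2\}$, we also find $B\le C+E$.

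For a large constant $C_1$, the function $L=C_1E+X+B+1$ thus satisfies $E\le L\le C(E+1)$ and $L'\le-E\le1-L/C$. Integrating this inequality proves the lemma. \fin

\begin{lem}\label{enter} Let $T_1=c_0^{-1}\log^+(E_0/K)$. There is $K_1=K_1(\ga,K)\ge1$ such that
\be\label{K1}
E(t)\le K_1,\qquad K_1^{-1}\le J(x,t)\le K_1\qquad\text{for } t\ge T_1 .
\ee
\end{lem}
\pf If $T_1\le1$, then $E_0\le C$ and \ef{Jb} suffices. Let $t\ge T_1>1$. For $s\ge t-1$, Lemma \ref{lyap} gives $E(s)\le C$, and so $|W(s)|\le C$. For $0\le s\le t-1$,
\[
\ga|W(s)|\le\ga\sqrt{2PE_0}\le C\sqrt\la\le C+\tfrac12\la(t-s).
\]
Inserting these bounds in \ef{Zform} gives $Z(t)\le C$. Where $\la\ge\ga$, the part $s\in[t-1,t]$ of the integral in \ef{Zform} gives $Z(t)\ge c$. Where $\la\le\ga$, the lower bound follows from \ef{Jb}. \fin

\subsection{Uniform higher-order estimates}

Until the proof of Theorem \ref{main}, we move the origin of time to a point $t_*>T_1$. Then \ef{K1} holds on $[0,\infty)$, and the solution is smooth in time there by Theorem \ref{exist}(i). The energy at the new origin is denoted by $E_*$. It satisfies $E_*\le\min(E_0,K_1)$. Define
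\[
A_k=\|\pt^kv\|_{\br}^2,\quad B_k=\int\la|\pt^k(J-1)|^2,\quad F_k=A_k+B_k,\quad D_k=\|\pt^kv_x\|^2\qquad(k\ge0),
\]
\[
G_k=\|\pt^kJ\|_{L^\infty}+\|\la\,\pt^{k-1}(J-1)\|_{L^\infty}\qquad(k\ge1).
\]
Note that $A_k\le D_k$, and that $B_k\le\ga\e^{-2}D_{k-1}$ for $k\ge1$.

For $k\ge1$ write
\be\label{Nk}
\pt^k\sigma=\frac{\pt^{k+1}J}{J}+\la\,\pt^kJ+N_k .
\ee
Since $\sigma=(\log J)_t+\la q(J)$, the remainder $N_k$ consists of $\la(J^{-\ga-1}-1)\pt^kJ$ and of products of at least two time derivatives of $J$, with bounded coefficients. Each product either has total order $k+1$, or has total order $k$ and a factor $\la$. Singling out one derivative in each term, we find
\be\label{Nb}
|N_k|\le C\sum_{i=1}^k|\pt^iJ|\sum_{n_1+\dots+n_r=k+1-i}G_{n_1}\cdots G_{n_r}.
\ee

We now introduce the time weight. Fix $k_0\ge1$, put $\kappa=1/(8k_0K_1)$, and let
\[
\theta'=\frac{\kappa\theta}{1+\theta},\quad\theta(0)=\e,\qquad \vt(t)=(1-e^{-t})^2\theta(t).
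\]
Then $\vt'/\vt=\alpha_1+\alpha_2$, where $\alpha_1=2/(e^t-1)$ and $\alpha_2=\kappa/(1+\theta)$. From $\theta\le\e e^{t/2}$ one checks directly that
\be\label{w1}
\alpha_1\vt^2\le2\e^2,\qquad \alpha_2\le\kappa,\qquad(\alpha_i+\alpha_i^2+|\alpha_i'|)\,\vt\le C,\qquad0\le\vt'\le3 .
\ee
Also $\theta e^\theta\ge\e e^{\kappa t}$, so either $\theta\ge\kappa t/2$ or $\theta\ge\e e^{\kappa t/2}$. Hence
\be\label{w2}
\vt^{-1}\le C\big(t^{-1}+\e^{-1}e^{-\kappa t/2}\big)\qquad\text{for } t\ge\delta .
\ee

\begin{lem}\label{high} For $0\le k\le k_0$,
\be\label{Fk}
\sup_{t\ge0}\vt^{2k}F_k+\int_0^\infty\vt^{2k}D_k\,dt\le CE_*,
\ee
and for $1\le k\le k_0$ we have $G_k\le C\vt^{-k}$ on $(0,\infty)$.
\end{lem}
\pf The case $k=0$ follows from \ef{energy} and \ef{K1}. Let $k\ge1$ and assume both assertions for smaller indices. Put $\chi=\vt^{2k}$ and $S(t)=\sup_{[0,t]}\chi F_k$.

{\it Step 1: a bound for $G_k$.} The function $y=\pt^{k-1}(J-1)$ solves
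\[
y_t+\la\mu y=J(\pt^{k-1}\sigma-N_{k-1}),\qquad c\le\mu\le C .
\]
Here $\mu=J$ if $k\ge2$, while $\mu=Jq(J)/(J-1)$ and $N_0=0$ if $k=1$.

Let $\tau=\vt(t)/6$. By \ef{w1}, $\tau\le t/2$ and $\vt\ge\vt(t)/2$ on $[t-\tau,t]$. On this interval, the induction hypothesis, \ef{Nb} and \ef{CS} give
\[
|y|\le C\vt(t)^{1-k},\qquad|N_{k-1}|\le C\vt(t)^{-k},\qquad|\pt^{k-1}\sigma|\le\sqrt{A_k}\le C\vt(t)^{-k}\sqrt{S(t)} .
\]
We apply Duhamel's formula on $[t-\tau,t]$ and use $\la e^{-c\la\tau}\le C/\tau$. This bounds $\la|y(t)|$ by $C\vt^{-k}(1+\sqrt S)$, and the equation gives the same bound for $|y_t|$. Thus
\be\label{Gk}
\chi G_k^2\le C(1+S).
\ee
In \ef{Nb} the factor $G_k$ occurs only in the term $G_k|J_t|$. Therefore
\be\label{N2}
\chi\|N_k\|^2\le C(1+S)D_0+C\sum_{i=0}^{k-1}\vt^{2i}D_i .
\ee

{\it Step 2: the weighted energy.} Let $u=\pt^kv$ and $X=\int\br u\,\pt^{k-1}v$. Testing $\br u_t=(\pt^k\sigma)_x$ with $u$ and with $\pt^{k-1}v$ gives
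\[
F_k'=-2\int\Big(\frac{u_x}J+N_k\Big)u_x,\qquad X'=A_k-B_k-\int\Big(\frac{u_x}J+N_k\Big)\pt^kJ .
\]
Choose $w=2k(\alpha_2-\alpha_1)\chi$. Since $\chi'=2k(\alpha_1+\alpha_2)\chi$,
\[
\begin{split}
(\chi F_k+wX)'={}&4k\chi(\alpha_2A_k+\alpha_1B_k)-2\chi\int\Big(\frac{u_x}J+N_k\Big)u_x\\
&-w\int\Big(\frac{u_x}J+N_k\Big)\pt^kJ+w'X .
\end{split}
\]
By \ef{w1},
\[
4k\alpha_2A_k\le\frac{D_k}{2K_1},\qquad\chi\alpha_1B_k\le C\vt^{2k-2}D_{k-1},\qquad|w|+|w'|\le C\vt^{2k-1}.
\]
Moreover $\|\pt^kJ\|^2=D_{k-1}$ and $X^2\le A_kA_{k-1}\le D_kD_{k-1}$. Young's inequality now yields
\[
(\chi F_k+wX)'+K_1^{-1}\chi D_k\le C\vt^{2k-2}D_{k-1}+C\chi\|N_k\|^2 .
\]
Both $\chi$ and $w$ vanish at $t=0$, and $|wX|\le\frac12\chi F_k+C\vt^{2k-2}F_{k-1}$. Integrating, and using \ef{N2} and the induction hypothesis, we get
\[
S(t)+\int_0^t\chi D_k\,ds\le CE_*+C\int_0^tSD_0\,ds .
\]
Since $\int_0^\infty D_0\,dt\le C$, Gronwall's inequality gives \ef{Fk}. Then \ef{Gk} gives the bound for $G_k$. \fin

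\subsection{Pointwise estimates}

For $r=1$ or $r=h/t$, put
\[
\Omega_k[r]=\sqrt{E_*}\,\e^{-k}e^{-ct}+rt^{-k}.
\]
Each inequality below is asserted on $t\ge\delta$ for every $\delta>0$, with constants depending on $\delta$ and the indices. The constant $c$ may decrease from one occurrence to the next. In this sense,
\be\label{Om}\begin{aligned}
&\Omega_k[r]\le C\Omega_k[1], &&\Omega_i[1]\,\Omega_k[r]\le C\Omega_{i+k}[r],\\
&\Omega_k[r](t/2)\le C\Omega_k[r](t),\qquad&&\e^2\Omega_{k+2}[r]\le C\Omega_k[h/t].
\end{aligned}\ee

\begin{lem}\label{iter} Let $\frac12\le\beta\le1$, and suppose that
\be\label{H}
|\pt^k\sigma|\le CP^\beta\,\Omega_{k+1}[r]\qquad\text{for all } k\ge0 .
\ee
Then, for all $k\ge0$, we have $|\pt^k(\sigma Z)|\le CP^\beta\Omega_{k+1}[r]$ and
\be\label{Jk}
|\pt^k(J-1)|\le C\big(\la^ke^{-\la t/2}+\e^2P^{\beta-1}\Omega_{k+1}[r]\big).
\ee
Moreover, \ef{H} holds with $\beta'=\min(1,\beta+a/2)$ in place of $\beta$ and $h/t$ in place of $r$.
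\end{lem}
\pf Let $z=Z-1$ and $g_i=\ga\pt^i(\sigma Z)$. By \ef{Zeq},
\be\label{zk}
(\pt+\la)\pt^kz=g_k,\qquad\pt^kz=(-\la)^kz+\sum_{i<k}(-\la)^{k-1-i}g_i .
\ee
Suppose that $|\pt^iZ|\le C\Omega_i[1]$ for $i\le k$, which is true for $k=0$. Then \ef{H} and \ef{Om} give $|g_i|\le CP^\beta\Omega_{i+1}[r]$ for $i\le k$.

Solve the first equation in \ef{zk} on $[t/2,t]$, and use the second at time $t/2$. Since $\la^{k-1-i}e^{-\la t/2}\le C\la^{-1}t^{i-k}$, we obtain
\be\label{zb}
|\pt^kz|\le C\big(\la^ke^{-\la t/2}+\la^{-1}P^\beta\Omega_{k+1}[r]\big).
\ee
Hence $|\pt^{k+1}z|\le\la|\pt^kz|+|g_k|\le C\Omega_{k+1}[1]$. By induction, these bounds hold for all $k$.

For $k=0$, \ef{zb} is \ef{Jk}. For $k\ge1$, $\pt^kJ$ is a sum of bounded multiples of products $\prod_l\pt^{i_l}z$ with $\sum i_l=k$. Each factor is at most $C(L_i+R_i)$, where
\[
L_i=\la^ie^{-\la t/2}\le C\Omega_i[1],\qquad R_i=\min\big(\e^2P^{\beta-1}\Omega_{i+1}[r],\ \Omega_i[1]\big).
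\]
The product of the $L_{i_l}$ is at most $L_k$. By \ef{Om}, any product containing some $R_i$ is at most $C\e^2P^{\beta-1}\Omega_{k+1}[r]$. This proves \ef{Jk}.

Finally,
\[
\int_0^xP^{\beta-1}dy=\int_{P(x)}^{P(0)}m^{\beta+a-2}dm\le P(x)^{\beta'-1}\int_0^1m^{a/2-1}dm .
\]
So \ef{Jk}, \ef{int} and \ef{Om} give
\[
|\pt^{k+1}v|\le\int_0^x|\pt^{k+2}J|\,dy\le Ct^{-k-2}h+C\e^2P^{\beta'-1}\Omega_{k+3}[r]\le CP^{\beta'-1}\Omega_{k+1}[h/t].
\]
Inserting this in $\pt^k\sigma=-\int_x^1\br\,\pt^{k+1}v\,dy$ proves the last assertion. \fin

\noindent{\bf Proof of Theorem \ref{main}.} (ii) By \ef{CS}, \ef{Fk} and \ef{w2}, hypothesis \ef{H} holds with $\beta=1/2$ and $r=1$. Finitely many applications of Lemma \ref{iter} give \ef{H} and \ef{Jk} with $\beta=1$ and $r=h/t$.

We return to the original time, choosing $T_0=2T_1$ and $t_*=T_1+\delta/4$. For $t\ge T_0+\delta$ we have $t/2\le t-t_*\le t$. This proves \ef{point}, and also
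\be\label{sig}
|\pt^k\sigma|+|\pt^k(\sigma Z)|\le CP\big(\sqrt{E_0}\,\e^{-k-1}e^{-ct}+t^{-k-2}h\big),\qquad t\ge T_0+\delta .
\ee
Estimates \ef{Lp1} and \ef{Lp0} follow from \ef{point}, \ef{int} and $\e^2t^{-2}\le Ch$.

(i) For $t\ge T_0+1$ we have $E\le\|v\|_{L^\infty}^2+C\int\la(J-1)^2$, and (ii) together with \ef{int} gives \ef{Edecay}. Let $t\le T_0+1$. If $E_0\le K$, then $t\le1$ and $E\le E_0$ suffices. Otherwise $1\le CE_0e^{-c_0t/2}$, and Lemma \ref{lyap} applies.

(iii) Now $T_0=T_1=0$, and $J(t)\in H^1$ by Theorem \ref{exist}(ii). Differentiating $\sigma$ in $x$ shows that $\ell=J_x/J$ solves
\be\label{ell}
\ell_t+\la J^{-\ga}\ell=\br f,\qquad f=v_t+\ga\e^{-2}q(J).
\ee
The function $\ell-\br v$ solves the same equation with a right side bounded by $C\e^{-2}\br(1+\|v_x\|)$. By \ef{energy} and \ef{Lp0}, it follows that for $t\ge\delta$,
\[
|\ell(t/2)|\le\ell_*+C\e^{-2}\br\,t,\qquad \ell_*:=|\ell(0)-\br v_0| .
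\]
On $[t/2,t]$, part (ii) gives $|f|\le C(\e^{-2}e^{-\la t/8}+\e^{-1}e^{-ct}+t^{-2})$. Also $v_{xx}=(J\ell)_t$, and $|J_t|\le C\la$ by \ef{sig}. Solving \ef{ell} on $[t/2,t]$, we find
\[
|v_{xx}|\le C(\la|\ell|+\br|f|)\le C\big(t^{-1}\ell_*+\e^{-2}\br e^{-c\la t}+\e^{-1}e^{-ct}+t^{-2}\big).
\]
Since $\|\ell_*\|\le C(1+\|\eta_{0xx}\|)$ and $\|\br e^{-c\la t}\|^2\le C(\e^2/t)^{2-a}$, this gives \ef{vxx}. \fin

\section{Boundary layer and singular limit}

{\bf Proof of Theorem \ref{layer}.} Let $t/\log(2/\e)\to\infty$. Then eventually $t\ge T_0+1$, and $e^{-ct}$ is smaller than any power of $\e^2/t$. So the last two terms in \ef{point} are $o(t^{-k}h)$. Also $|\pt^k\Phi(\la t)|\le C\la^ke^{-\la t}$. By \ef{int}, for fixed $R$ the region $\{\la t\ge R\}$ contributes at most $(Ce^{-R/8}+o(1))\,t^{-k}h^{1/p}$ to \ef{prof}.

The region $\{\la t\le R\}$ has measure at most $CR^ah$. There $\sup_s|W(s)|\le C\sqrt\la\le C\sqrt{R/t}$. Hence \ef{Zform} and \ef{trace} show that
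\[
Z-1-(J_*^\ga-1)e^{-\la t}\to0
\]
uniformly in this region. By \ef{sig}, the functions $g_i$ in \ef{zk} are $o(t^{-i-1})$. So \ef{zk} shows that $t^k\pt^k$ of the same difference also tends to zero uniformly. By the chain rule, so does $t^k\pt^k(J-1-\Phi(\la t))$. Letting $R\to\infty$ proves \ef{prof}.

Finally, $\Gamma-1=\int(J-1)$, and the substitution $y=\la t$ gives $|dx|=\ga^{-a}h\,y^{a-1}dy$. Thus \ef{bdry} follows from \ef{prof} with $p=1$ and $k=0,1$. \fin

\noindent{\bf Proof of Theorem \ref{limit}.} The bounds \ef{rate} are contained in \ef{Lp1} and \ef{Lp0}. We omit the superscript on $v$, $\xi$ and $J$, and recall that \ef{K1} now holds for all $t\ge0$.

{\it Step 1: filtering.} Let $v_n=\int\br v\phi_n$ and $\xi_n=\om_n\int\br\xi\phi_n$. By \ef{dual}, the $\xi_n$ are the coefficients of $\xi_x$ in the basis $\phi_n'/\om_n$. Put $b_n^\e=e^{-i\om_nt/\e}(v_n+i\xi_n)$. Then
\[
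v=U_{b^\e}(t/\e),\qquad \xi_x=\Xi_{b^\e}(t/\e),\qquad \|b^\e\|_{\ell^2}^2\le CE .
\]
Testing \ef{sys} with $\phi_n$ gives
\be\label{bn}
(b_n^\e)'=e^{-i\om_nt/\e}f_n,\qquad f_n=-\int\frac{v_x}J\phi_n'-\int\la\,(q(J)-J+1)\,\phi_n' .
\ee
Since $|f_n|\le C(1+\|v_x\|)$, each $b_n^\e$ is bounded in $H^1(0,T)$. Along a subsequence, $b_n^\e\to b_n$ locally uniformly on $[0,\infty)$ for every $n$, and $b_n(0)=b_n^0$.

{\it Step 2: compactness.} Let $t\ge\delta$. By \ef{rate}, $\sum\om_n^2v_n^2=\ga\int Pv_x^2\le C$. To treat $\xi_x$, consider
\[
\zeta=\frac{\e\sigma}{\ga P}=\frac{J_t}{\e\la J}+\frac{q(J)}\e .
\]
It is bounded, by \ef{sig}. Its coefficients in the basis $\phi_n'/\om_n$ are $\zeta_n=-\e v_n'/\om_n$. Hence $\sum\om_n^2\zeta_n^2=\e^2\|v_t\|_{\br}^2\le C$.

Fix $r\in(0,1)$. By \ef{point}, we have $|\xi_x-\zeta|\le C(r)\e$ on $(0,1-r)$, and
\[
\int_{1-r}^1P(\xi_x^2+\zeta^2)\,dx\le C(\e^{2a}+r).
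\]
Thus $\sup_{t\ge\delta}\|\sqrt P(\xi_x-\zeta)\|\to0$. It follows that
\be\label{tail}
\limsup_{\e\to0}\ \sup_{t\ge\delta}\sum_{n>N}|b_n^\e|^2\le C\om_N^{-2},
\ee
with $C$ independent of $N$. So $b^\e\to b$ in $C([\delta,T];\ell^2)$ for every $T$. By \ef{Edecay}, the convergence is uniform on $[\delta,\infty)$. This is \ef{conv} along the subsequence.

{\it Step 3: the limit equation.} By \ef{point}, $\int|v_x||J-1|$ and $\int\la|J-1|^3$ tend to zero uniformly for $t\ge\delta$. Since $q''(1)=-(\ga+1)$,
\[
f_n=-\int v_x\phi_n'+\frac{\ga(\ga+1)}2\int P\xi_x^2\phi_n'+o(1).
\]
The functions $e^{-i\om_nt/\e}v$ are bounded in $L^2(0,T;V)$. By the Riemann-Lebesgue lemma, their coefficients on $\phi_m$ tend weakly to $\frac12b_n\delta_{mn}$. Therefore
\be\label{weak}
e^{-i\om_nt/\e}v\rightharpoonup\tfrac12b_n\phi_n\quad\text{in } L^2(0,T;V),
\ee
and the linear term contributes $-d_nb_n$ to the limit of \ef{bn}. In the quadratic term, \ef{tail} allows us to truncate to finitely many modes. The Riemann-Lebesgue lemma then gives the weak limit $Q_n(b)$. So $b$ solves the equations in \ef{avg}.

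Let $b^N$ denote the truncation of $b$ to $n\le N$, and let $U=U_{b^N(t)}(t/\e)$. By \ef{weak} and the Riemann-Lebesgue lemma, both $\int_0^T\!\int v_xU_x\,dt$ and $\int_0^T\|U_x\|^2dt$ tend to $\int_0^T\sum_{n\le N}d_n|b_n|^2dt$. By the Cauchy-Schwarz inequality and \ef{energy}, this limit is bounded independently of $N$ and $T$. This completes \ef{avg}.

{\it Step 4: uniqueness.} Let $b$ and $\tilde b$ satisfy \ef{avg}, and put $z=b-\tilde b$. Then
\[
\frac12\frac d{dt}\|z^N\|_{\ell^2}^2+\sum_{n\le N}d_n|z_n|^2=\frac{\ga(\ga+1)}2\,\mathcal M\Big[\int P\,\Xi_{b+\tilde b}\,\Xi_z\,\partial_xU_{z^N}\Big].
\]
By \ef{eig} and \ef{CS},
\[
\|\sqrt P\,\Xi_{b+\tilde b}\|_{L^\infty}^2\le C\sum_nd_n|b_n+\tilde b_n|^2=:g(t),\qquad g\in L^1(0,\infty).
\]
Also $\|\sqrt P\,\Xi_z\|\le\|z\|_{\ell^2}$ and $\mathcal M[\|\partial_xU_{z^N}\|^2]=\sum_{n\le N}d_n|z_n|^2$. Young's inequality gives
\[
\|z^N(t)\|^2_{\ell^2}\le C\int_0^tg\,\|z\|^2_{\ell^2}\,ds
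\]
with $C$ independent of $N$. Letting $N\to\infty$ and applying Gronwall's inequality, we get $z=0$. Hence the whole family converges.

Finally, \ef{conv} and the energy bound give $\int_0^T\|v\|_{\br}^2dt\to\frac12\int_0^T\|b\|_{\ell^2}^2dt$. By continuity of the $b_n$ and by uniqueness, this limit vanishes exactly when $b^0=0$. Only triples with $\om_n=\pm\om_l\pm\om_m$ contribute to $Q_n$, so the last assertion follows from Lemma \ref{nonres}. \fin

\section{Existence and regularity}

In this section $\e$ is fixed, and constants may depend on $\e$ and on the data. Parts (i) and (ii) use nothing from Section 4 except Lemma \ref{basic}.

\medskip\noindent{\bf Proof of Theorem \ref{exist}.} {\it Step 1: local existence and uniqueness.} Let $\mathcal X$ be the closed subset of $L^2(0,T;V)$ defined by $\|\tilde v_x\|_{L^2L^\infty}\le R$, where $T\le1$ and $\sqrt TR\le1/(2K)$. For $\tilde v\in\mathcal X$, the function $\tilde J=\eta_{0x}+\int_0^t\tilde v_x\,ds$ lies between $1/(2K)$ and $2K$.

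Let $u$ solve \ef{lin} with $\mu=1/\tilde J$, $f=\la q(\tilde J)$ and $u_0=v_0$. The right side of \ef{lin2} is bounded independently of $R$ and $T$. Moreover $\|u_x\|_{L^\infty}\le C(1+\|u_t\|_{\br})$. So $u\in\mathcal X$ once $R$ is fixed large enough. For two elements of $\mathcal X$, the first estimate of Lemma \ref{linear} gives
\[
\|u_1-u_2\|_{L^2V}\le C(1+R)\|\tilde J_1-\tilde J_2\|_{L^\infty L^2}\le C(1+R)\sqrt T\,\|\tilde v_1-\tilde v_2\|_{L^2V}.
\]
The map $\tilde v\mapsto u$ is thus a contraction for small $T$, depending only on $\ga$, $\e$, $K$ and $\|v_{0x}\|$. Its fixed point is a strong solution. Every strong solution has $v_x\in L^2L^\infty$, so the same estimate proves uniqueness.

{\it Step 2: smoothness in time.} We show by induction that, locally in $t>0$,
\be\label{Sk}
u:=\pt^kv\in L^\infty V,\qquad u_t\in L^2L^2_{\br},\qquad\pt^{k+1}J\in L^2L^\infty .
\ee
This holds for $k=0$. Assume it for $k$. Then $u$ solves \ef{lin} with $\mu=1/J$ and $f=f_k:=\pt^k\sigma-u_x/J$. The function $f_k$ is a polynomial in $\la,J_t,\dots,\pt^kJ$, with coefficients smooth in $J$. Hence $f_{k+1}=\mu_tu_x+\pt f_k\in L^2L^2$.

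Apply the first estimate of Lemma \ref{linear} to the time difference quotients of $u$, multiplied by a cutoff in $t$. It shows that $u_t\in L^\infty L^2_{\br}\cap L^2V$, and that $u_t$ solves \ef{lin} with $f=f_{k+1}$. By \ef{CS}, $\pt^k\sigma$ is then bounded, and so is $\pt^{k+1}J$. Therefore $\pt f_{k+1}\in L^2L^2$.

We now apply the second part of Lemma \ref{linear}, starting from times at which $u_t\in V$. This gives \ef{Sk} for $k+1$.

{\it Step 3: global existence.} By Lemma \ref{basic}, $J^{\pm1}$ and $\int_0^T\|v_x\|^2dt$ are bounded independently of $T$. Test \ef{sys} with $v_t$ for $t>0$, and use $\|v_x\|_{L^\infty}\le C(1+\|v_t\|_{\br})$. This gives
\[
\begin{split}
\|v_t\|_{\br}^2+\frac d{dt}\int\Big(\frac{v_x^2}{2J}+\la q(J)v_x\Big)&=\int\Big(\la q'(J)-\frac{v_x}{2J^2}\Big)v_x^2\\
&\le\frac12\|v_t\|_{\br}^2+C(1+\|v_x\|^2)\|v_x\|^2 .
\end{split}
\]
By Gronwall's inequality $\|v_x\|$ stays bounded, so Step 1 continues the solution for all time. This proves (i).

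{\it Step 4: spatial regularity.} We have $\br\in C(\bar I)$ for all $\ga>1$, and $\br\in H^1$ exactly when $\ga<3$. So in each case of (ii), $\la\in\mathcal B$, and the map $w\mapsto\int_x^1\br w\,dy$ is bounded from $V$ to $\mathcal B$. Thus $W\in L^\infty(0,T;\mathcal B)\cap C^\infty((0,\infty);\mathcal B)$. Since $\mathcal B$ is a Banach algebra on which smooth functions act smoothly, (ii) follows from \ef{Zform}.

For (iii), suppose that $J\in L^\infty(0,T;H^2)$ for every $T$. Integrating \ef{ell} in time shows that $\br g\in H^1$ for almost every $t$, where
\[
g=v-v_0+\ga\e^{-2}\int_0^tq(J)\,ds\in H^1 .
\]
Since $|g(x)-g(1)|\le C\sqrt{1-x}$, we have $\br\,(g-g(1))\in H^1$. But $\br\notin H^1$, so $g(1)=0$. By \ef{Zform}, $J(1,t)=\eta_{0x}(1)$ for all $t$. Hence
\[
v(1,t)=v_0(1)-\ga\e^{-2}q(\eta_{0x}(1))\,t .
\]
This is unbounded when $\eta_{0x}(1)\ne1$, which contradicts \ef{Lp0}. \fin

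\end{document}
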